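# A short proof of Nakajima's Heisenberg relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Nakajima's commutation relations for the Hilbert schemes of points on any smooth quasi-projective surface, with the exact constants $c_n=(-1)^{n-1}n$. The only nonformal fact about Hilbert schemes that we assume is Fogarty's theorem. The dimension of the punctual Hilbert scheme comes from one linear equation, and the constant comes from two explicit sections of a vector bundle and its dual. We also prove that the vacuum generates the cohomology, so Göttsche's formula is a consequence instead of an input.

## 1. Introduction

### The theorems

Let $X$ be a connected smooth quasi-projective complex surface. Let $X^{[n]}$ be its Hilbert scheme of $n$ points, put $\mathsf H=\bigsqcup_{n\ge0}X^{[n]}$, and write $\pi(\xi)=\sum_p\operatorname{length}(\xi_p)\,p$ for the cycle of a subscheme $\xi$. For $i>0$ put
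$$Q_i=\{(\xi',\xi,x)\in \mathsf H\times\mathsf H\times X:\ \xi\subset\xi',\ \ \pi(\xi')=\pi(\xi)+ix\},$$
and define $Q_{-i}$ by exchanging $\xi$ and $\xi'$.

We use rational coefficients. Set $\mathbb V=\bigoplus_nH^*(X^{[n]})\cong\bigoplus_nH_*^{lf}(X^{[n]})$, where $H^{lf}$ is Borel–Moore homology. Take $\alpha\in H^*(X)$ if $i>0$, and $\alpha\in H_c^*(X)$ if $i<0$. The correspondence $Q_i$ defines an operator on $\mathbb V$:
$$(\mathfrak q_i(\alpha)v)(\xi')=\int_{x,\xi}\alpha(x)\,Q_i(\xi',\xi,x)\,v(\xi).$$
The integral denotes push-forward; see §2.

**Theorem A.** *For all nonzero integers $i,j$ and homogeneous classes $\alpha,\beta$ as above,*
$$\mathfrak q_i(\alpha)\mathfrak q_j(\beta)-(-1)^{|\alpha||\beta|}\mathfrak q_j(\beta)\mathfrak q_i(\alpha)=\delta_{i+j,0}\,(-1)^{j-1}j\,\Big(\int_X\alpha\beta\Big)\,\mathrm{id}.$$

**Theorem B.** *The space $\mathbb V$ is the irreducible highest weight module generated by $1\in H^0(X^{[0]})$.*

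Theorem A is the main theorem of Nakajima [N1, Theorem 3.1], together with the value of the constants that he left undetermined. We translate it into his notation in §5. Theorem B is [N1, Theorem 3.5]. Grojnowski [Gr] found the same construction independently.

### Previous proofs

The standard proof of Theorem A has three parts.

1. **Briançon's theorem.** The punctual Hilbert scheme of length $n$ is irreducible of dimension $n-1$ ([B]; see also [I]). Later proofs use a torus cell decomposition together with a theorem of Gaffney and Lazarsfeld [ES1], or an induction through nested Hilbert schemes [ES2].

2. **A support argument.** This reduces the relations to one intersection number $c_n$. See [N1], [N2, Ch. 8] and the summary in [N3].

3. **The constant.** In [N1], $c_n\ne0$ is deduced from the nondegeneracy of intersection forms for semismall maps; [N3] notes that Poincaré duality can also be used. The value has been computed in several ways.
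   - Ellingsrud and Strømme [ES2] use induction on $n$. They need the smoothness of $X^{[n,n+1]}$, its description as a blow-up, and the irreducibility of a nested punctual locus.
   - Grojnowski [Gr] and Nakajima [N2, Ch. 9] use symmetric products of curves and vertex operators.
   - Wen and Wen [WW, Proposition 3.4] apply torus localization to a Chern class formula for the punctual locus. The nonequivariant form of that formula is a case of [L, Theorem 4.6], which Lehn proves using the Heisenberg action.

Nakajima deduces Theorem B from Göttsche's formula [Gö]. De Cataldo and Migliorini gave independent proofs [dCM1, dCM2].

### What is new

The theorems are known. The contribution is a proof in which parts 1 and 3, which carry the difficulty, become short direct calculations.

* Lemma 1 bounds the dimension of the punctual Hilbert scheme by counting solutions of one linear equation.
* Lemma 2 gives irreducibility and the constant together. In $c_n=(-1)^{n-1}\cdot n\cdot1$, the sign comes from dualizing a bundle of rank $n-1$, the factor $n$ is the degree of the universal family, and $1$ counts the ideal $(z^n,w)$.
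* All three of Nakajima's relations follow from one identity of algebraic cycles, Proposition 4. No cycles are moved into general position.
* Theorem B follows from the linear independence of $n$ cycles in a space of dimension at most $n$.

We use no decomposition theorem, torus action, cell decomposition, vertex operator, or structure theorem for $X^{[n,n+1]}$. We assume neither Briançon's theorem nor any Betti number.

Several ideas are borrowed. The support argument of §4 is Nakajima's, arranged to treat all cases at once. The colon ideal in Lemma 1 is the classical residual subscheme, and the bound obtained agrees with the known strata and cells of [B, ES1]. The trace section in Lemma 2 comes from Haiman's description of the punctual Hilbert scheme as a complete intersection in the universal family [H]. Proving generation by decomposing the diagonal is in the spirit of [dCM2], where the correspondences are indexed by all partitions of $n$.

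## 2. Standard tools

**Hilbert schemes.** The variety $X^{[n]}$ is smooth and irreducible of dimension $2n$, and $\pi:X^{[n]}\to S^nX$ is a proper morphism [Fo]. In particular, the subschemes of length $n$ supported in a given compact set form a compact set. The universal subscheme is finite and flat of degree $n$ over $X^{[n]}$.

Let $U\subset X$ be open in the classical topology. The subschemes supported in $U$ form an open set $\mathsf H(U)=\bigsqcup U^{[n]}$, which depends only on the complex manifold $U$. For disjoint $U,V$ we have $\mathsf H(U\sqcup V)=\mathsf H(U)\times\mathsf H(V)$, and we write $\xi=(\xi_U,\xi_V)$. These facts follow from the universal property; see [dCM1].

**Classes with supports** ([Fu, Ch. 19], [CG, §§2.6–2.7]). A class *supported on* a closed subset $S$ of a complex manifold $N$ is an element of $H^*(N,N\setminus S)\cong H^{lf}_*(S)$. A product of classes is supported on the intersection of the supports.

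On a product of manifolds we write classes as functions of their variables, to indicate pull-backs. We write $\int_\eta$ for push-forward along the projection that forgets $\eta$. It is defined when this projection is proper on the support. It satisfies Fubini's rule and the projection formula, and it commutes with pull-back in the remaining variables. These rules involve no signs, since all factors have even real dimension. Integration against the class $\Delta$ of a diagonal is substitution.

If $S$ is algebraic of dimension at most $d$, then its $d$-dimensional components form a basis of $H_{2d}^{lf}(S)$. So a class in this group is a $d$-cycle. The coefficient of a component can be read off in any classical neighbourhood of a general point of that component.

**Top Chern classes** [Fu, §14.1]. Let $E$ be a bundle of rank $r$ on a pure-dimensional scheme $Y$, and let $W$ be the zero set of a section. Suppose that, at a general point of each component of $W$, the scheme $Y$ is smooth and the section is transverse to zero. Then $[W]=c_r(E)\cap[Y]$.

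## 3. The punctual Hilbert scheme

Let $R=\mathbb C[z,w]$. Let $P_n\subset(\mathbb C^2)^{[n]}$ be the compact algebraic set of ideals of colength $n$ supported at the origin, with $P_0=\{R\}$. Put
$$k(I)=\dim R/(I+(z)),\qquad P_{n,k}=\{I\in P_n:k(I)=k\}.$$

**Lemma 1.** $\dim P_{n,k}\le n-k$.

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $n>0$ and $I\in P_{n,k}$, so that $I+(z)=(z,w^k)$ with $k\ge1$. Put $J=(I:z)\supset I$. The exact sequence
$$0\to R/J\xrightarrow{\ z\ }R/I\to R/(z,w^k)\to0$$
shows that $J\in P_{n-k}$. The map $I\mapsto J$ is a morphism on $P_{n,k}$, because multiplication by $z$ on $R/I$ has constant rank there.

Choose an element $w^k+zg\in I$. Every element of $I$ differs from a multiple of it by an element of $I\cap(z)=zJ$. Therefore
$$I=(w^k+zg)+zJ.$$
Thus $I$ is determined by $J$ and the class of $g$ in $R/J$. Since $I\subset J$, this class solves the linear equation
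$$zg=-w^k\quad\text{in }R/J.$$
The kernel of $z$ on $R/J$ has the same dimension as its cokernel, namely $k(J)$. So the fibre over $J$ has dimension at most $k(J)$. By induction, the part of $P_{n,k}$ lying over $P_{n-k,l}$ has dimension at most $(n-k-l)+l=n-k$. ∎

For $n\geq1$ put
$$M_n=\{(\xi,p)\in(\mathbb C^2)^{[n]}\times\mathbb C^2:\ \pi(\xi)=np\}.$$
The translation automorphism $(\xi,p)\mapsto(\xi+p,p)$ carries $P_n\times\mathbb C^2$ onto $M_n$. These two sets meet in the compact set $P_n\times\{0\}$.

**Lemma 2.** *The set $P_n$ is irreducible of dimension $n-1$, and*
$$\int_{\xi,p}M_n(\xi,p)\,P_n(\xi)=(-1)^{n-1}n.$$

*Proof.* Let $\Omega\subset(\mathbb C^2)^{[n]}$ be the open set where $1,z,\dots,z^{n-1}$ is a basis of $R/I$. Its points are the ideals
$$I=(\varphi(z),\,w-\psi(z)),\qquad \varphi\text{ monic of degree }n,\quad\deg\psi<n,$$
and the coefficients of $\varphi,\psi$ identify $\Omega$ with $\mathbb C^{2n}$. We have
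$$P_n\cap\Omega=P_{n,1}=\{\varphi=z^n,\ \psi(0)=0\}\cong\mathbb C^{n-1}.$$
By Lemma 1, the rest of $P_n$ has dimension at most $n-2$.

Let $A$ be the bundle of rank $n-1$ on $(\mathbb C^2)^{[n]}$ with fibres $\mathcal O_\xi/\mathbb C\cdot1$.

*A section of $A^\vee$.* The universal subscheme $Z=\{(\xi,p):p\in\xi\}$ has pure dimension $2n$. On $Z$, the pull-back of $A^\vee$ has the section
$$s(\xi,p):\ f\longmapsto\operatorname{tr}(f\mid\mathcal O_\xi)-nf(p)=\sum_q\operatorname{length}(\xi_q)\,\big(f(q)-f(p)\big).$$
Its zero set is $M_n$. Hence every component of $M_n\cong P_n\times\mathbb C^2$ has dimension at least $2n-(n-1)$, and every component of $P_n$ has dimension at least $n-1$. So $P_n\cap\Omega$ is dense in $P_n$, which proves the first assertion.

Over $\Omega$, a point of $Z$ has $p=(t,\psi(t))$ with $\varphi(t)=0$. Write
$$\varphi(t+u)=u\,(u^{n-1}-e_1u^{n-2}+\dots\pm e_{n-1}).$$
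Then $t,e_1,\dots,e_{n-1}$ and the coefficients of $\psi$ identify this part of $Z$ with $\mathbb C^{2n}$. The elements $(z-t)^m$, for $1\le m<n$, form a basis of the pull-back of $A$. The value of $s$ on $(z-t)^m$ is the $m$-th power sum of the roots of $\varphi(t+u)$. By Newton's identities, this is $\pm me_m$ plus a polynomial in $e_1,\dots,e_{m-1}$.

Thus $s$ is transverse to zero over $\Omega$, and $[M_n]=c_{n-1}(A^\vee)\cap[Z]$. Since $Z$ has degree $n$ over the Hilbert scheme,
$$\int_pM_n(\xi,p)=n\,c_{n-1}(A^\vee)=(-1)^{n-1}n\,c_{n-1}(A).\tag{1}$$

*A section of $A$.* The function $w$ defines a section of $A$. It vanishes at $I\in P_n$ exactly when $w$ is constant modulo $I$. Since $w$ is nilpotent modulo $I$, this means $I=(z^n,w)$. On $P_n\cap\Omega$, the components of the section in the basis $z,\dots,z^{n-1}$ are the coefficients of $\psi$, which are coordinates. So the unique zero is transverse, and
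$$\int_{P_n}c_{n-1}(A)=1.$$
Now integrate (1) over $P_n$. ∎

## 4. The commutator as a cycle

From now on, $n$ and $n'$ denote the lengths of $\xi$ and $\xi'$.

**Lemma 3.** *Consider the pairs $(\xi',\xi)\in X^{[n']}\times X^{[n]}$ for which at most $r$ points lie in exactly one of the two supports. They form a set of dimension at most $n+n'+r$.*

*Proof.* Fix the number of points in the union of the supports, and the lengths $(a',a)$ at each point. There are finitely many choices. A point with $a,a'>0$ contributes $2+(a-1)+(a'-1)=a+a'$ parameters. A point with $a=0$ or $a'=0$ contributes $a+a'+1$. Add these up. ∎

On $Q_i$, the pair $(\xi',\xi)$ determines $x$, and we may take $r=1$. Hence $\dim Q_i\le n+n'+1$. This dimension is attained where $x$ lies outside the smaller subscheme. The class $Q_i(\xi',\xi,x)$ is the fundamental cycle, that is, the sum of the components of this dimension. Its complex codimension is also $n+n'+1$.

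Let $U,V\subset X$ be disjoint open sets. On $\mathsf H(U\sqcup V)^2\times U$, the definition of $Q_i$ gives
$$Q_i(\xi',\xi,x)=Q_i(\xi'_U,\xi_U,x)\,\Delta(\xi'_V,\xi_V),\tag{2}$$
first for the underlying sets and therefore for their fundamental cycles.

Fix nonzero $i,j$ and lengths with $n'=n+i+j$. Define
$$\Gamma(\xi',\xi,x,y)=\int_\eta Q_i(\xi',\eta,x)\,Q_j(\eta,\xi,y)-\int_\eta Q_j(\xi',\eta,y)\,Q_i(\eta,\xi,x).$$
The integrals are defined because $\eta$ is supported in $\operatorname{supp}\xi\cup\{x,y\}$. Both terms are supported on
$$S=\{(\xi',\xi,x,y):\ \pi(\xi')=\pi(\xi)+ix+jy,\quad \xi'=\xi\text{ on }X\setminus\{x,y\}\}.$$
This set is Zariski closed: its second condition says that $(\mathfrak m_x\mathfrak m_y)^{n+n'}$ multiplies each of the two ideals into the other.

**Proposition 4.** *As classes supported on $S$,*
$$\Gamma=\delta_{i+j,0}\,(-1)^{j-1}j\ \Delta(\xi',\xi)\,\Delta(x,y).$$

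*Proof.* Put $d=n+n'+2$, which is half the complex dimension of the ambient space. A term of $\Gamma$ in which $\eta$ has length $m$ has complex codimension
$$(n'+m+1)+(m+n+1)-2m=d.$$
So $\Gamma\in H^{lf}_{2d}(S)$. Divide $S$ into three parts.

* **(a)** $x\ne y$. Then $x$ and $y$ lie in the union of the supports, so a pair $(\xi',\xi)$ allows finitely many $(x,y)$. Lemma 3 with $r=2$ bounds the dimension by $d$.
* **(b)** $x=y$ lies in the union of the supports. Lemma 3 with $r=1$ bounds the dimension by $d-1$.
* **(c)** $x=y$ lies in neither support. This forces $i+j=0$ and $\xi'=\xi$. In that case this part is dense in the product of the two diagonals, which has dimension $d$.

Therefore $\Gamma$ is a $d$-cycle, and it suffices to check the formula near points of types (a) and (c).

*Type (a).* Choose disjoint open sets $U\ni x$ and $V\ni y$ whose union contains both supports. Work on $\mathsf H(U\sqcup V)^2\times U\times V$. There $\eta$ also lies in $\mathsf H(U\sqcup V)$. By (2), the first term of $\Gamma$ is
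$$\int_{\eta_U,\eta_V}Q_i(\xi'_U,\eta_U,x)\,\Delta(\xi'_V,\eta_V)\,\Delta(\eta_U,\xi_U)\,Q_j(\eta_V,\xi_V,y)=Q_i(\xi'_U,\xi_U,x)\,Q_j(\xi'_V,\xi_V,y).$$
The second term gives the same product. So $\Gamma=0$ here.

*Type (c).* Both sides of the formula change sign when $(i,x)$ and $(j,y)$ are exchanged, so assume $j=-i>0$. Choose a coordinate ball $U\ni x$ and a disjoint open set $V\supset\operatorname{supp}\xi$. Work on $V^{[n]}\times V^{[n]}\times U\times U$.

The second term of $\Gamma$ vanishes here, because $\xi$ has nothing to remove at $x$. By (2), the first term is $\Delta(\xi',\xi)\,\kappa(x,y)$, where
$$\kappa(x,y)=\int_\zeta M_j(\zeta,x)\,M_j(\zeta,y).$$
This formula defines $\kappa$ on all of $\mathbb C^2\times\mathbb C^2\supset U\times U$. It is a class of complex codimension $2$ supported on the diagonal, so $\kappa=c\,\Delta(x,y)$ for a number $c$.

To find $c$, restrict to $y=0$ and integrate over $x$. The translation automorphism of §3 shows that $M_j(\zeta,0)=P_j(\zeta)$. Hence Lemma 2 gives
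$$c=\int_{\zeta,x}M_j(\zeta,x)\,P_j(\zeta)=(-1)^{j-1}j.\qquad∎$$

## 5. Proof of Theorem A

We first check properness. In the equation $\pi(\xi')=\pi(\xi)+ix+jy$, move the terms with negative coefficient to the left. The points in those terms are confined to the compact supports of the corresponding classes $\alpha,\beta$. So if $\xi'$ stays in a compact set, the left side is supported in a compact subset of $X$, and hence so is the right side. Thus
$$S\cap\{x\in\operatorname{supp}\alpha,\ y\in\operatorname{supp}\beta\}$$
is proper over $\xi'$. The same argument with one point shows that each $\mathfrak q_i(\alpha)$ is defined.

We have $\beta(y)\alpha(x)=(-1)^{|\alpha||\beta|}\alpha(x)\beta(y)$, and the classes $Q_i$ have even degree. By Fubini's rule and the projection formula, the left side of Theorem A therefore sends $v$ to
$$\int_{x,y,\xi}\alpha(x)\,\beta(y)\,\Gamma(\xi',\xi,x,y)\,v(\xi).$$
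By Proposition 4, this equals $\delta_{i+j,0}(-1)^{j-1}j\,\big(\int_X\alpha\beta\big)\,v$. ∎

### The original formulation

Nakajima takes closed cycles $C^a$ and compact cycles $D^a$ representing dual bases of $H_*^{lf}(X)$ and $H_*(X)$. Let $\beta^a\in H^*(X)$ and $\alpha^a\in H^*_c(X)$ be their respective Poincaré duals, so that $\int_X\alpha^a\beta^b=\delta_{ab}$. For $i>0$, his cycles are
$$F_i^a=Q_i\cap\{x\in C^a\},\qquad E_i^a=Q_{-i}\cap\{x\in D^a\},$$
with the redundant variable $x$ forgotten. The argument in $E_i^a(n)$ and $F_i^a(n)$ is the length of $\xi$.

Near each of its points, $Q_{\pm i}$ is the product of an open subset of $X$ and a fibre of the projection to $X$. To see this, apply (2) with $U$ a small coordinate ball around $x$, and translate the $U$-parts of the subschemes along with $x$. Orient $F_i^a$ and $E_i^a$ by the orientations of $C^a$ and $D^a$ and the complex orientation of the fibres. The local product structure then gives
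$$[F_i^a]=\int_x\beta^a(x)\,Q_i,\qquad [E_i^a]=\int_x\alpha^a(x)\,Q_{-i}.$$

All homology groups involved are finite-dimensional. So Poincaré duality identifies $H_*^{lf}(X^{[m]})\otimes H_*(X^{[n]})$ with $\operatorname{Hom}(H^*(X^{[n]}),H^*(X^{[m]}))$, and convolution with composition. The two classes above become $\mathfrak q_i(\beta^a)$ and $\mathfrak q_{-i}(\alpha^a)$. Dimension and codimension in $X$ have the same parity, so Theorem A reads
$$\begin{aligned}
[E_i^a(n-j)]*[E_j^b(n)]&=(-1)^{\dim D^a\dim D^b}\,[E_j^b(n-i)]*[E_i^a(n)],\\
[F_i^a(n+j)]*[F_j^b(n)]&=(-1)^{\dim C^a\dim C^b}\,[F_j^b(n+i)]*[F_i^a(n)],\\
[E_i^a(n+j)]*[F_j^b(n)]&=(-1)^{\dim D^a\dim C^b}\,[F_j^b(n-i)]*[E_i^a(n)]+\delta_{ab}\delta_{ij}\,c_i\,[\Delta(n)],
\end{aligned}$$
with $c_i=(-1)^{i-1}i$. This is a nonzero integer independent of $X$, so we have proved [N1, Theorem 3.1]. (In the second relation, the arXiv text has the misprint $n-i$ for $n+i$.)

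## 6. Proof of Theorem B

Fix $n\ge1$. For $1\le a\le n$, consider the pairs $(\theta\sqcup\zeta',\theta\sqcup\zeta)$ in which $\theta$ has length $n-a$, and $\zeta,\zeta'$ have length $a$ and are concentrated at one common point outside $\theta$. Let $T_a\subset X^{[n]}\times X^{[n]}$ be the closure of this set. By Lemma 2, $T_a$ is irreducible of dimension
$$2(n-a)+2+2(a-1)=2n.$$
The set $T_1$ is the diagonal. The $2n$-cycles on $T=\bigcup_aT_a$ form a vector space of dimension at most $n$.

For $1\le i\le n$ put
$$L_i(\xi',\xi)=\int_{\eta,x}Q_i(\xi',\eta,x)\,Q_{-i}(\eta,\xi,x).$$
This class has complex codimension $2n$. It is supported on $T$, because $\xi'$ and $\xi$ have the same cycle and agree away from $x$. So $L_i$ is a $2n$-cycle on $T$.

Restrict to the open set where all multiplicities of $\pi(\xi)$ are at most $i$. There $L_j=0$ for $j>i$. In the integral for $L_i$, the point $x$ must now lie outside $\eta$. So the two factors meet in the nonempty set of points $(\eta\sqcup\zeta',\eta\sqcup\zeta,\eta,x)$, with $\zeta,\zeta'$ of length $i$ concentrated at $x$. This set has the expected dimension $2n$, and its projection to $X^{[n]}\times X^{[n]}$ has finite fibres. Proper intersections in a smooth variety have positive multiplicities [Fu, §8.2], so $L_i\ne0$ on this open set.

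It follows that $L_1,\dots,L_n$ are linearly independent: given a linear relation, apply this restriction to the smallest index that occurs. Hence they span the $2n$-cycles on $T$. In particular, $\Delta=\sum_ir_iL_i$ for some $r_i\in\mathbb Q$.

The set $T$ is proper over $\xi'$, so we may apply this identity to any $v\in H^*(X^{[n]})$. We obtain
$$v(\xi')=\sum_{i=1}^n r_i\int_{x,\eta}Q_i(\xi',\eta,x)\,u_i(x,\eta),\qquad u_i(x,\eta)=\int_\xi Q_{-i}(\eta,\xi,x)\,v(\xi).$$
By the Künneth formula, $u_i$ is a sum of classes $\alpha(x)v'(\eta)$ with $\alpha\in H^*(X)$ and $v'\in H^*(X^{[n-i]})$. Thus $v$ is a sum of classes $\mathfrak q_i(\alpha)v'$ with $i>0$. By induction on $n$, the operators with positive index generate $\mathbb V$ from $1$. Those with negative index annihilate $1$.

By Theorem A, $\mathbb V$ is therefore a nonzero quotient of the Fock module. This module is the free supercommutative algebra on $\bigoplus_{i>0}H^*(X)$. On it, the operators $\mathfrak q_{-i}(\alpha^a)$ act as nonzero multiples of the partial derivatives in the generators $\mathfrak q_i(\beta^a)$. Every nonzero submodule thus contains $1$. So the Fock module is irreducible, and it is isomorphic to $\mathbb V$. ∎

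For $i>0$, the operator $\mathfrak q_i(\alpha)$ raises length by $i$ and cohomological degree by $|\alpha|+2i-2$. Counting monomials gives Göttsche's formula:
$$\sum_{n,m}b_m(X^{[n]})\,t^mq^n=\prod_{i\ge1}\prod_{k=0}^4\big(1-(-1)^kt^{k+2i-2}q^i\big)^{-(-1)^kb_k(X)}.$$
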